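\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\begin{document}

\title[Removing singularities in the small rank problem]{Vector bundles of
small rank: removing hypersurface singularities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J60; Secondary: 14F06, 14M10, 13A35}

\keywords{Vector bundle, punctured spectrum, projective space, Frobenius,
complete intersection}

\begin{abstract}
Horrocks' problem asks for the ranks of the non-trivial vector bundles on the
punctured spectrum of a regular local ring. We show that, in positive
characteristic, the answer does not change if the regular ring is replaced by
$S[[t]]$, with $S$ an arbitrary hypersurface singularity or, more generally, by
a complete intersection with triangular equations. The passage from the
singular ring to the regular one preserves both the rank and the dimension. As
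an application we construct, in every positive characteristic, an
indecomposable rank two bundle on $\mathbb{P}^4$ which is a limit of split
bundles, and a smooth surface in $\mathbb{P}^4$ which is a limit of complete
intersections without being one.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $p>0$. For a
Noetherian local ring $A$, let $U_A$ be the complement of the closed point in
$\operatorname{Spec}A$. A vector bundle on $\mathbb{P}^{n-1}$ gives a vector
bundle on $U_R$, $R=k[[x_1,\dots,x_n]]$, and the second is trivial exactly when
the first {\it splits}, i.e., is a direct sum of line bundles. By the
Babylonian tower theorem, a non-split bundle cannot be extended to projective
spaces of all dimensions. Coand\u{a} \cite{coa} bounds the number of possible
steps in terms of the rank and of the cohomology of the bundle. Behind such
bounds lies the question, going back to Horrocks and Hartshorne (see
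\cite{ho1}, \cite{ha1}, \cite{ha2}), whether the rank alone suffices:
{\it for which} $r$ {\it and} $n$ {\it does} $U_R$ {\it carry a non-trivial
bundle of rank} $r$? The classical examples of rank two are those of Horrocks
and Mumford \cite{hmu} on $\mathbb{P}^4$, of Tango \cite{tan} on $\mathbb{P}^5$
for $p=2$, and those provided by the following result (see also \cite{kpr}).

\vskip3mm
{\bf 0. Theorem.} (Mohan Kumar \cite{kum})\quad
\textit{In every positive characteristic there is an indecomposable bundle of
rank two on} $\mathbb{P}^4$, \textit{and there is a family of rank two bundles
on} $\mathbb{P}^3$ \textit{with split general member and indecomposable special
member}.
\vskip3mm

It is easier to write down a bundle of small rank if one may impose equations
on the base, for instance by extracting a root of a function. The base then
becomes singular. We show here that a large class of such singularities can be
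removed afterwards, at no cost. Call a ring
\[
A=k[[x_1,\dots,x_{n+c}]]/(f_1,\dots,f_c),\qquad c\geq 0,
\]
a {\it triangular complete intersection} of dimension $n$ if $f_1,\dots,f_c$ is
a regular sequence and, for each $i$, the series $f_i$ does not involve
$x_1,\dots,x_i$. The following rings are of this form:\\
\hspace*{3mm} (a) $S[[t]]$, where $S$ is any complete local hypersurface ring
with coefficient field $k$, possibly reducible or non-reduced;\\
\hspace*{3mm} (b) $S[[t]]$, where $S$ is obtained from a power series ring by
adjoining, one after the other, roots of any number of Weierstrass
polynomials;\\
\hspace*{3mm} (c) $S[[t_1,\dots,t_c]]$, where $S$ is the quotient of a power
series ring by any regular sequence of length $c$.

\vskip3mm
{\bf 1. Theorem.}\quad
\textit{For integers} $n\geq 4$ \textit{and} $r\geq 1$, \textit{the following
statements are equivalent}:\\
\hspace*{3mm} (i) $U_R$ \textit{carries a non-trivial vector bundle of rank}
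$r$, \textit{where} $R=k[[x_1,\dots,x_n]]$;\\
\hspace*{3mm} (ii) \textit{the same holds for} $U_A$, \textit{for every
triangular complete intersection} $A$ \textit{of dimension} $n$;\\
\hspace*{3mm} (iii) \textit{the same holds for} $U_A$, \textit{for some
triangular complete intersection} $A$ \textit{of dimension} $n$.
\vskip3mm

Thus, in looking for examples, one may solve any number of monic equations in
succession, provided that one variable is left out of all of them. In the other
direction, a triviality theorem for $U_R$ would automatically hold for all the
rings (a), (b), (c) of the same dimension, however bad their singularities. We
do not decide whether bundles of a fixed rank exist for all $n$, and Theorem 1
says nothing about characteristic zero. We do obtain new examples: in Theorem 7
below, the graded form of the argument is used to carry the second assertion of
Theorem 0 from $\mathbb{P}^3$ to $\mathbb{P}^4$.

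The proof of Theorem 1 replaces an equation $f=0$, which does not involve the
variable $t$, by $f=t^q$, with $q$ a large power of $p$. The two schemes agree
to high order along $t=0$, so the bundle can be moved from the first to the
second, and on the second the Frobenius map eliminates $t$ together with the
equation. The use of Frobenius to gain room along a thickened divisor is
already present in the constructions of Mohan Kumar \cite{kum}, of Mohan Kumar,
Peterson and Rao \cite{kpr}, and of Ran and Rathmann \cite{rra}. Moving the
bundle is an explicit case of Elkik's approximation method \cite{elk}.

In the next two lemmas, a {\it complete intersection} is a quotient of a regular
local ring (not necessarily complete) by a regular sequence. Let $A$ be such a
ring, of dimension $\geq 3$, and let $E$ be a vector bundle on $U_A$. Then
$\text{H}^0(U_A,\mathcal{O})=A$, $\text{H}^1(U_A,\mathcal{O})=0$, and the
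$A$-modules $\text{H}^0(U_A,E)$ and $\text{H}^1(U_A,E)$ are finitely generated
\cite[Exp.~III, VIII]{sga}. In particular, $E$ is trivial if and only if
$\text{H}^0(U_A,E)$ is free. Flat base change and faithfully flat descent give:

\vskip2mm
\noindent $(\ast)$ {\it if} $A\rightarrow B$ {\it is a flat local homomorphism
of complete intersections of the same dimension} $\geq 3$, {\it then} $E$
{\it is trivial if and only if its pull-back to} $U_B$ {\it is trivial}.
\vskip2mm

We first record two standard facts which ensure that a non-trivial bundle stays
non-trivial during the construction. The first is the local Lefschetz theorem
of Grothendieck \cite{sga} and Horrocks \cite{ho1}.

\vskip3mm
{\bf 2. Lemma.}\quad
\textit{Let} $A$ \textit{be a complete intersection of dimension} $\geq 4$
\textit{and} $t$ \textit{a non-zero-divisor in its maximal ideal}. \textit{A
vector bundle} $E$ \textit{on} $U_A$ \textit{whose restriction to} $U_{A/tA}$
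\textit{is trivial is itself trivial}.
\vskip3mm

\begin{proof}
Since $\text{H}^1(U_{A/tA},\mathcal{O})=0$, multiplication by $t$ is surjective
on $\text{H}^1(U_A,E)$, and this module vanishes by Nakayama's lemma. A
trivialization of $E\,\vert\,U_{A/tA}$ therefore lifts to a morphism
$\mathcal{O}^r\rightarrow E$. The zero locus of its determinant is disjoint
from $U_{A/tA}$. If it were non-empty, its closure in $\operatorname{Spec}A$
would have dimension $\geq 3$ and would meet $V(t)$ only at the closed point,
which is impossible.
\end{proof}
\vskip3mm

The second uses the flat factorization of Frobenius on a complete intersection,
familiar from the work of Avramov and Miller \cite{ami}; see also Dao, Li and
Miller \cite{dlm} for applications to vector bundles.

\vskip3mm
{\bf 3. Lemma.}\quad
\textit{Let} $A$ \textit{be a complete intersection of characteristic} $p$
\textit{and dimension} $\geq 3$, \textit{and let} $q$ \textit{be a power of}
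$p$. \textit{If the pull-back of a vector bundle} $E$ \textit{on} $U_A$
\textit{by the endomorphism} $a\mapsto a^q$ \textit{is trivial, then} $E$
\textit{is trivial}.
\vskip3mm

\begin{proof}
Write $A=P/(f_1,\dots,f_c)$ with $P$ regular, and put
$B=P/(f_1^q,\dots,f_c^q)$. The $q$th power map of $P$ is flat, by Kunz's
theorem, so it induces a flat local homomorphism $A\rightarrow B$. Let $G$ be
the pull-back of $E$ to $U_B$. By hypothesis, $G$ is trivial on the closed
subscheme $U_A\subseteq U_B$. The monomials in $f_1,\dots,f_c$ give a finite
filtration of the kernel of $B\rightarrow A$ with quotients isomorphic to $A$.
As $\text{H}^1(U_A,\mathcal{O})=0$, a basis of $G\,\vert\,U_A$ lifts to sections
of $G$, and these form a basis because the kernel is nilpotent. Now apply
$(\ast)$.
\end{proof}
\vskip3mm

The next lemma moves a module from one ring to another. What matters is that
the required order of contact is known before the second ring is chosen.

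\vskip3mm
{\bf 4. Lemma.}\quad
\textit{Let} $A$ \textit{be a Noetherian ring}, $t\in A$ \textit{a
non-zero-divisor, and} $M$ \textit{a finitely generated} $A$-\textit{module
without} $t$-\textit{torsion such that} $M[1/t]$ \textit{is projective over}
$A[1/t]$. \textit{There is an integer} $N\geq 1$ \textit{with the following
property}.

\textit{Let} $A'$ \textit{be a Noetherian ring, complete with respect to a
non-zero-divisor} $t'$, \textit{and let} $A/t^NA\simeq A'/t'^NA'$ \textit{be an
isomorphism taking} $t$ \textit{to} $t'$. \textit{Then there is a finitely
generated} $A'$-\textit{module} $M'$ \textit{such that} $M'[1/t']$ \textit{is
projective and} $M'/t'M'\simeq M/tM$. \textit{Moreover}, $M'$ \textit{is free
at each point of} $V(t')=V(t)$ \textit{at which} $M$ \textit{is free}.

\textit{If all the data are graded, the rings being graded in non-negative
degrees, then the same} $N$ \textit{works and} $M'$ \textit{and the isomorphism}
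$M'/t'M'\simeq M/tM$ \textit{can be taken graded}. \textit{In this case the
completeness of} $A'$ \textit{may be replaced by either of the conditions}:
$\deg t'>0$, \textit{or} $\deg t'=0$ \textit{and} $A'_0$ \textit{is}
$t'$-\textit{adically complete}.
\vskip3mm

\begin{proof}
Choose a surjection $\alpha:G\rightarrow M$ with $G$ free of finite rank. It
splits after inverting $t$, so there are $h\geq 0$ and $\beta:M\rightarrow G$
with $\alpha\beta=t^h$. The same $h$ works for any other choice of $\alpha$.
Hence, for any grading, we may take $\alpha$ of degree zero and replace $\beta$
by its component of degree $h\deg t$. Put $N=3h+1$ and
$\varepsilon=\beta\alpha$. Since $\beta$ is injective,
\[
\varepsilon^2=t^h\varepsilon,\qquad M\simeq G/\operatorname{Ker}\varepsilon .
\]

Write $t$ also for $t'$. Let $G'$ be a free $A'$-module with the same basis as
$G$, and let $\varepsilon_0$ be an endomorphism of $G'$ (homogeneous, in the
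graded case) which agrees with $\varepsilon$ modulo $t^N$. Then
\[
\varepsilon_0^2-t^h\varepsilon_0=t^{2h}z,\qquad
z\in t^{h+1}\operatorname{End}(G'),
\]
and $z$ commutes with $\varepsilon_0$. Let $\gamma\in T\,\mathbb{Z}[[T]]$ be
the series satisfying $(1+4T)(\gamma-\gamma^2)=T$. The endomorphism $\gamma(z)$
is defined when $A'$ is complete. In the graded case $z$ has degree zero. If
$\deg t>0$ it is nilpotent, because the entries of $z^j$ have bounded degrees
and are divisible by $t^j$. If $\deg t=0$, the series converges in the finite
$A'_0$-module of endomorphisms of degree zero. Put
\[
\varepsilon'=\varepsilon_0+(t^h-2\varepsilon_0)\gamma(z).
\]
Then $\varepsilon'$ agrees with $\varepsilon$ modulo $t^{h+1}$. Using
$(t^h-2\varepsilon_0)^2=t^{2h}(1+4z)$, one finds
\[
\varepsilon'^{\,2}-t^h\varepsilon'
=t^{2h}z-t^{2h}(1+4z)\bigl(\gamma(z)-\gamma(z)^2\bigr)=0 .
\]
Let $M'=G'/\operatorname{Ker}\varepsilon'$. This module has no $t$-torsion, and
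$M'[1/t]$ is isomorphic to the image of the idempotent $t^{-h}\varepsilon'$, so
it is projective.

If $y\in G$ and $\varepsilon y=t^{h+1}y_1$, then
$t^h\varepsilon(y-ty_1)=t^h\varepsilon y-\varepsilon^2y=0$. Consequently
$\operatorname{Ker}\varepsilon$ and $\varepsilon^{-1}(t^{h+1}G)$ have the same
image in $G/tG$, and this image depends only on $\varepsilon$ modulo $t^{h+1}$.
The same is true of $\varepsilon'$, whence $M'/tM'\simeq M/tM$.

Finally, localize at a point of $V(t)$ at which $M$ is free. A basis of
$M'/tM'$ lifts to a surjection from a free module onto $M'$. Since $M'$ has no
$t$-torsion, its kernel $K$ satisfies $K=tK$, so $K=0$.
\end{proof}
\vskip3mm

\begin{proof}[Proof of Theorem 1]
(i)$\Rightarrow$(ii) A system of parameters makes $A$ a finite flat
$R$-algebra, and one applies $(\ast)$. The implication
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) We use induction on the number $c$ of equations, the case
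$c=0$ being trivial. Let $c\geq 1$, put $t=x_1$, $f=f_1$, and
\[
B=k[[x_2,\dots,x_{n+c}]]/(f_2,\dots,f_c).
\]
Then $B$ is a triangular complete intersection of dimension $n$ with $c-1$
equations, $f$ is a non-zero-divisor in $B$, and $A=(B/fB)[[t]]$. Given a
non-trivial bundle $E$ of rank $r$ on $U_A$, we have to produce one on $U_B$.

Let $N$ be the integer attached by Lemma 4 to $t$ and $M=\text{H}^0(U_A,E)$.
Choose a power $q\geq N$ of $p$ and put
\[
A'=B[[t]]/(f-t^q)=B\oplus Bt\oplus\dots\oplus Bt^{q-1}.
\]
This is a complete local ring and a complete intersection of dimension $n$. The
element $t$ is a non-zero-divisor in it, since $t^q=f$ is one, and
$A'/t^qA'=A/t^qA$. The module $M'$ of Lemma 4 is locally free at every point of
$U_{A'}$. It defines a vector bundle $E'$ on $U_{A'}$ which has the same
restriction as $E$ to $U_{A'/tA'}=U_{A/tA}$. This restriction is non-trivial by
Lemma 2, so $E'$ is non-trivial. It has rank $r$ because $U_{A'}$ is connected.

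The $q$th power of any element of $A'$ lies in $B$. The $q$th power map of $A'$
thus factors as
\[
A'\overset{\psi}{\longrightarrow}B\subset A',
\]
and $\psi$ defines a morphism $U_B\rightarrow U_{A'}$. By Lemma 3, the
pull-back of $E'$ by the composite is non-trivial. Hence its pull-back to $U_B$
is non-trivial.
\end{proof}
\vskip3mm

We now construct a bundle to which this procedure applies. Let
$P=k[v_1,v_2,w_1,w_2,x_1,x_2,t]$ and consider the minors
\[
\Delta=v_1w_2-v_2w_1,\qquad \lambda=v_1x_2-v_2x_1,\qquad \mu=w_1x_2-w_2x_1 .
\]
They satisfy
\begin{equation}\label{eq:pl}
\Delta x_i=\lambda w_i-\mu v_i,\qquad i=1,2 .
\end{equation}
From now on, $A$ denotes the six-dimensional domain $P/(\Delta-t^{p+1})$, whose
equation involves neither $x_1$ nor $x_2$. Put $Q=p^2$,
$f=\mu^p-t^Q\lambda$, and
\[
M=\{(a,b)\in A^2\ \vert\ a\Delta^Q-b\lambda^Q\in fA\}.
\]

\vskip3mm
{\bf 5. Lemma.}\quad
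\textit{The module} $M$ \textit{is locally free of rank two outside the origin
of} $\operatorname{Spec}A$. \textit{There, the determinant of the inclusion}
$M\subset A^2$ \textit{is locally} $f$ \textit{times a unit}.
\vskip3mm

\begin{proof}
Each of $A/tA$, $A/w_1A$, $A/w_2A$ is a domain in which $f\neq 0$. It follows
that $t$, $w_1$ and $w_2$ are non-zero-divisors modulo $f$. For $(a,b)$ and
$(a',b')$ in $M$ one has $\Delta^Q(ab'-a'b)\in fA$, and $\Delta=t^{p+1}$.
Therefore the determinant of any two elements of $M$ is divisible by $f$. By
Cramer's rule, two elements of $M$ with determinant $uf$, $u\neq 0$, form a
basis of $M[1/u]$.

Fix $i\in\{1,2\}$ and write $v,w,x$ for $v_i,w_i,x_i$. Put
\begin{gather*}
g=w^px^Q+v^Q(t^px^p+\lambda v^p),\qquad h=w^pg^{p-1}-t^Qv^{pQ},\\
\sigma=(g,\ w^{Q+p}),\qquad \tau=(x^{pQ},\ h).
\end{gather*}
We have $t^p\Delta^Q=t^{pQ}\Delta^p$ and $\Delta^Q=t^{pQ+Q}$. Using first the
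$Q$th and then the $p$th power of \eqref{eq:pl}, we get
\begin{align*}
g\Delta^Q-w^{Q+p}\lambda^Q
&=v^Q\bigl(-w^p\mu^Q+t^{pQ}\Delta^px^p+t^{pQ+Q}\lambda v^p\bigr)\\
&=-v^Q\bigl(w^pf^p+t^{pQ}v^pf\bigr).
\end{align*}
Hence $\sigma\in M$. Next, since
$g^p=w^Qx^{pQ}+v^{pQ}(t^Qx^Q+\lambda^pv^Q)$ and $t^{Q+p}=\Delta^p$,
\begin{align*}
\det(\sigma,\tau)&=w^pg^p-t^Qv^{pQ}g-w^{Q+p}x^{pQ}\\
&=v^{pQ+Q}\bigl(\lambda^pw^p-\Delta^px^p-t^Q\lambda v^p\bigr)
=v^{pQ+Q+p}f .
\end{align*}
As $fA^2\subset M$, the element
$w^{Q+p}\tau=h\sigma-(\det(\sigma,\tau),0)$ belongs to $M$. Because $w$ is a
non-zero-divisor modulo $f$, we conclude that $\tau\in M$.

The three pairs $\{(f,0),\sigma\}$, $\{\sigma,\tau\}$, $\{\tau,(0,f)\}$ have
determinants
\[
w^{Q+p}f,\qquad v^{pQ+Q+p}f,\qquad x^{pQ}f .
\]
They are therefore bases of $M[1/w]$, $M[1/v]$, $M[1/x]$, respectively. The six
functions $v_i,w_i,x_i$ have no common zero on $\operatorname{Spec}A$ other
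than the origin.
\end{proof}

\vskip3mm
{\bf 6. Lemma.}\quad
\textit{The vector bundle defined by} $M$ \textit{on the punctured spectrum of
the local ring of} $A$ \textit{at the origin is non-trivial}.
\vskip3mm

\begin{proof}
Let $Z\simeq\mathbb{A}^4$ be the subvariety $v_1=v_2=t=0$, and let $\Gamma$ be
the module of sections of the restriction of $\widetilde M$ to
$Z\setminus\{0\}$. On $Z$ one has $f=\mu^p\neq 0$, so, by Lemma 5, $\Gamma$ is
a submodule of $k[w_1,w_2,x_1,x_2]^2$. The local bases found above consist, on
$Z$, of the vectors
\[
(\mu^p,0),\qquad (0,\mu^p),\qquad w_i^p\,(x_i^Q,w_i^Q),\qquad
x_i^{pQ-Q}\,(x_i^Q,w_i^Q).
\]
Hence $\Gamma$ is graded for the standard grading, and every $(a,b)\in\Gamma$
satisfies $aw_1^Q\equiv bx_1^Q \pmod{\mu^p}$.

We claim that a non-zero homogeneous element of $\Gamma$ has degree at least
$2p$. Write it as $\mu^j(a,b)$, with $a$ and $b$ not both divisible by $\mu$.
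If $j\geq p$ there is nothing to prove. Otherwise $aw_1^Q\equiv bx_1^Q
\pmod{\mu}$. The substitution $w_i=\xi y_i$, $x_i=\eta y_i$ has kernel $(\mu)$
and turns this congruence into an equality $\bar a\,\xi^Q=\bar b\,\eta^Q$ of
non-zero polynomials. So $\eta^Q$ divides $\bar a$, and $\deg a\geq Q\geq 2p$.

If the bundle of the statement were trivial, $\Gamma$ would be free at the
origin, so it would have a homogeneous basis. By Lemma 5, the determinant of
this basis would be a non-zero constant multiple of $\mu^p$, which has degree
$2p$. By the claim, it has degree at least $4p$, a contradiction.
\end{proof}
\vskip3mm

The grading of $A$ can be chosen so that the equation is removed by means of
$x_1$, while $x_2$ has degree zero and becomes the parameter of a family. This
gives the following result. Its second part answers in the negative, for
surfaces in $\mathbb{P}^4$ in characteristic $p$, the question whether a smooth
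limit of complete intersections is a complete intersection (see \cite{elh} and
\cite{kum} for space curves). For $p=2$ a family as in (a) can also be
extracted from the torus symmetries of Tango's bundle, so the main point is the
case of odd $p$.

\vskip3mm
{\bf 7. Theorem.}\quad
\textit{Let} $k$ \textit{be algebraically closed, of any characteristic} $p>0$.\\
\hspace*{3mm} (a) \textit{There is a vector bundle} $\mathcal{E}$ \textit{of
rank two on} $\mathbb{P}^4\times\mathbb{A}^1$ \textit{whose restriction}
$\mathcal{E}_c$ \textit{to} $\mathbb{P}^4\times\{c\}$ \textit{splits for every}
$c\neq 0$ \textit{and is indecomposable for} $c=0$.\\
\hspace*{3mm} (b) \textit{There is a smooth family of connected surfaces}
$Y_c\subset\mathbb{P}^4$, \textit{parametrized by a neighbourhood of} $0$
\textit{in} $\mathbb{A}^1$, \textit{such that} $Y_c$ \textit{is a complete
intersection if and only if} $c\neq 0$.
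\vskip3mm

\begin{proof}
(a) By Lemma 5, Lemma 4 applies to the $A$-module $M$ and the element $x_1$.
Let $N$ be the resulting integer and let $q\geq\max(N,2)$ be a power of $p$.
Grade $P$ by
\begin{align*}
\deg x_1&=(p+1)^2, & \deg x_2&=0,\\
\deg v_1&=pq+p(p+1), & \deg v_2&=pq-(p+1),\\
\deg w_1&=q(p^2+p+1)+p+1, & \deg w_2&=q(p^2+p+1)-p(p+1),
\end{align*}
and $\deg t=q(p+1)$. All the variables other than $x_2$ have positive degree.
The polynomials $\Delta$, $t^{p+1}$ and $x_1^q$ are homogeneous of the same
degree $q(p+1)^2$. The minors $\lambda$ and $\mu$ are homogeneous of degrees
$\deg v_1$ and $\deg w_1$, and $f$ is homogeneous because
$p\deg w_1=Q\deg t+\deg v_1$. Thus $A$, $M$ and
\[
A'=P/(\Delta-t^{p+1}-x_1^q)
\]
are graded. The ring $A'$ is a domain and $A'/x_1^qA'=A/x_1^qA$. Lemma 4 gives
a finitely generated graded $A'$-module $M'$, locally free of rank two outside
the origin, with $M'/x_1M'\simeq M/x_1M$.

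Put $B=k[v_1,v_2,w_1,w_2,t,x_2]$ and $C=k[X_0,\dots,X_4,s]$, where $\deg X_j=1$
and $\deg s=0$. Consider the homomorphisms
\[
A'\overset{\psi}{\longrightarrow}B\overset{\chi}{\longrightarrow}C .
\]
Here $\psi(a)=a^q$, while $\chi$ sends $x_2$ to $s$ and sends the five other
variables, of degrees $d_0,\dots,d_4$, to $X_0^{d_0},\dots,X_4^{d_4}$. The
homomorphism $\chi$ is finite and flat. The composite multiplies degrees by
$q$, and the inverse image of the origin is the origin. Hence
$L=M'\otimes_{A'}C$ is a graded $C$-module, locally free of rank two outside
the origin of $\mathbb{A}^6$. It defines a vector bundle $\mathcal{E}$ on
$\operatorname{Proj}C=\mathbb{P}^4\times\mathbb{A}^1$.

For $c\neq 0$, the graded $k[X_0,\dots,X_4]$-module $L/(s-c)L$ is locally free
everywhere, including at the vertex. It is therefore graded free, and
$\mathcal{E}_c$ splits.

To deal with $c=0$, pass to the punctured spectra of the local rings at the
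origins. The bundle defined by $M$ is non-trivial by Lemma 6. As in the proof
of Theorem 1, Lemma 2 shows that the bundle defined by $M'$ is non-trivial, and
Lemma 3 shows that so is its pull-back by $\psi$. By $(\ast)$, the bundle
defined by $L$ is non-trivial and, by Lemma 2 again, so is its restriction to
$s=0$. Hence $\mathcal{E}_0$ does not split. Having rank two, it is
indecomposable.

(b) Choose $d$ so large that $\mathcal{E}_0(d-1)$ is globally generated and
$\text{H}^1(\mathbb{P}^4\times\mathbb{A}^1,\mathcal{E}(d))=0$. The sections of
$\mathcal{E}_0(d)$ then generate its $1$-jets at every point. By the usual
dimension count, valid in any characteristic, a general section is transverse
to the zero section. Its zero scheme $Y_0$ is non-empty, since an extension of
two line bundles on $\mathbb{P}^4$ splits, so $Y_0$ is a smooth surface. By the
choice of $d$, the section lifts to $\mathcal{E}(d)$. The zero scheme of the
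lift is smooth over $\mathbb{A}^1$ along $Y_0$, by the Jacobian criterion, and
hence, by properness, over a neighbourhood of $0$. Its fibres $Y_c$, $c\neq 0$,
are complete intersections because $\mathcal{E}_c$ splits. They are connected,
and therefore so is $Y_0$.

Write $\text{H}^i_{\ast}$ for the direct sum of the $i$th cohomology groups of
all twists. The Koszul sequence
\[
0\rightarrow\mathcal{O}_{\mathbb{P}^4}\longrightarrow\mathcal{E}_0(d)
\longrightarrow\mathcal{I}_{Y_0}(2d+c_1(\mathcal{E}_0))\rightarrow 0
\]
shows that, if $Y_0$ were a complete intersection, then
$\text{H}^1_{\ast}(\mathcal{E}_0)=\text{H}^2_{\ast}(\mathcal{E}_0)=0$. The dual
of $\mathcal{E}_0$ is a twist of $\mathcal{E}_0$, so Serre duality would also
give $\text{H}^3_{\ast}(\mathcal{E}_0)=0$. By Horrocks' criterion \cite{ho1},
$\mathcal{E}_0$ would split, contrary to (a).
\end{proof}

\end{document}
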